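\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the non relativistic limit]{A short proof of the non relativistic and ultra relativistic limits for the 2d stochastic damped Klein-Gordon equation}
\author{Claude}
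\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}. Fukuizumi, Hoshino and Inui proved that the renormalized stochastic damped Klein-Gordon equation on the two-dimensional torus converges almost surely, in the non relativistic limit, to the stochastic complex Ginzburg-Landau equation. We give a short self-contained proof, global existence included, which yields the ultra relativistic limit at the same time. The analysis of the damped wave propagator is replaced by one lemma on an ordinary differential equation, together with the fact that the linear solutions all have the same law.

\section{Introduction}

A complex field in contact with a heat bath can be modelled by a wave equation with friction and noise. For relativistic bosons at finite chemical potential, such a model was studied numerically in \cite{CK}. In the form considered by Fukuizumi, Hoshino and Inui \cite{FHI}, it is the following equation on $\T^2=(\R/2\pi\Z)^2$:
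\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\eps^2\partial_t^2\Psi+2\alpha\partial_t\Psi+(1-\Delta)\Psi\,+:\!\Psi^{n+1}\overline{\Psi}^n\!:\ =2\sqrt{\re\alpha}\,\partial_tW,\\
&(\Psi,\eps\partial_t\Psi)|_{t=0}=(\psi,\phi).
\end{aligned}
\right.
\end{equation}
Here $n\in\N$, $\re\alpha>0$, $\partial_tW$ is a complex space-time white noise, and the colons stand for Wick renormalization. The non relativistic limit $\eps\to0$ leads to the stochastic complex Ginzburg-Landau equation. The ultra relativistic limit $\im\alpha\to0$ leads to a wave equation with real damping. For the solution theory of the individual equations, see \cite{DPD,GKO,GKOT,ORT,Tr}.

The main theorem of \cite{FHI}, Theorem 3 there, justifies the first limit along $\eps=1/j$, almost surely and globally in time, for almost all data with respect to the Gibbs measure. Its proof writes the linear flow in terms of the characteristic roots and expands them in several ranges of frequencies. It then compares Wick powers through the mixed covariances of the wave and heat solutions. The constants degenerate as $\im\alpha\to0$, so the second limit needs a further analysis. Zine \cite{Z} independently treated real-valued equations with deterministic data, also through explicit multipliers, and obtained convergence in the continuous parameter $\eps$. Czernik, Liu and Liu \cite{CLL} extended his result to cubic $O(N)$ systems.

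We show that none of this information on the propagator is needed. Under Gaussian initial data, the linear solution $Z(t)$ has the same law for all $t$, $\eps$ and $\alpha$. Its Wick powers are therefore one fixed function of $Z(t)$, and cutting off frequencies above $N$ costs $N^{-\theta}$ regardless of the parameters. Below the cut-off we can afford to lose any power of $N$. Hence a crude estimate on each Fourier mode is enough, and the energy inequality for the time-integrated equation provides it. In this argument $\eps=0$ and $\im\alpha=0$ are ordinary values of the parameters, so both limits follow from one continuity statement.

Several ingredients are borrowed. The decomposition into a linear solution and a remainder is that of Da Prato and Debussche \cite{DPD}. Energy identities for single modes, and integration of the equation in time, are familiar from the Smoluchowski-Kramers approximation without renormalization; see \cite{F,CF} and especially \cite[Section 5]{Sa}. Applying Kolmogorov's criterion jointly in $t$ and $\eps$ is an idea of \cite{Z}. For global existence we use Nelson's estimate \cite{N} and Bourgain's invariant measure argument \cite{Bo}, in the form given in the corrigendum to \cite{FHI}. All these steps are proved below. The only results we quote are the classical tools listed in Appendix \ref{app}.

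\section{Main results}

We first fix the notation.
\begin{itemize}
\item The parameter is $p=(\eps,\alpha)\in\cP:=[0,1]\times\{\alpha\in\C\,;\,\re\alpha>0\}$. When $\eps=0$, terms with a factor $\eps$ are absent and no initial velocity is prescribed. In that case \eqref{eq:main} is the Ginzburg-Landau equation.
\item We set $e_k(x)=(2\pi)^{-1}e^{ik\cdot x}$, $\hat f(k)=\langle f,e_k\rangle$ and $\jb{k}^2=1+|k|^2$. The projection onto $|k|\le N$ is $\Pi_N$, and $\Pi_\infty=\mathrm{Id}$.
\item $\|f\|_{W^{s,r}}=\|\jb{\nabla}^sf\|_{L^r}$, $H^s=W^{s,2}$ and $\cH^s=H^s\times H^{s-1}$. We write $L^r_TE$ and $C_TE$ for $L^r(0,T;E)$ and $C([0,T];E)$.
\item $W=\sum_kw_ke_k$, where the real and imaginary parts of the $w_k$ are independent standard Brownian motions under $\prob$.
\item $\mu=\mu_0\otimes\mu_1$ is the law of $(\psi,\phi)$ when all $\hat\psi(k)$ and $\hat\phi(k)$ are independent, rotation invariant complex Gaussians with $\E|\hat\psi(k)|^2=2\jb{k}^{-2}$ and $\E|\hat\phi(k)|^2=2$. It is carried by $\cH^{-\delta}$ for every $\delta>0$. We put $\prob_\mu=\mu\otimes\prob$, with expectation $\E_\mu$.
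\item We fix $\delta>0$, put $m=2n+2$, and take any $s$ with $0<s\le\min(\delta,\frac1{4m})$. Implicit constants may depend on $n$, $s$, a time $T$ and a compact box $K\subset\cP$ containing the parameters.
\end{itemize}

Let $H_\ell(z;\sigma)$, $\ell=(\ell_1,\ell_2)$, be the complex Hermite polynomials (see Appendix \ref{app}), and let $C_N=\int|\Pi_N\psi(x)|^2\mu_0(d\psi)\lesssim\log2N$. We gather the truncated Wick powers in the vector
\[
\Xi^N(\psi)=\big(H_\ell(\Pi_N\psi;C_N)\big)_{0\le\ell_1,\ell_2\le n+1}\in B:=(W^{-s,4})^{(n+2)^2}.
\]
For $\xi\in B$ we set
\[
F(U,\xi)=\sum_{\ell_1\le n+1,\ \ell_2\le n}\binom{n+1}{\ell_1}\binom{n}{\ell_2}U^{n+1-\ell_1}\overline U^{\,n-\ell_2}\xi_\ell .
\]
By \eqref{eq:binom},
\begin{equation}\label{eq:FH}
F(U,\Xi^N(\psi))=H_{n+1,n}(U+\Pi_N\psi;C_N).
\end{equation}

Let $L_p=\eps^2\partial_t^2+2\alpha\partial_t+1-\Delta$. We denote by $G_pf$ the solution of $L_pu=f$ with zero data, and by $Z_p$ the solution of $L_pZ=2\sqrt{\re\alpha}\,\partial_tW$ with data $(\psi,\phi)$. Both are defined mode by mode. The Wick powers $\xi_p(t)=\lim_N\Xi^N(Z_p(t))$ are constructed in Section \ref{sec:wick}. A \emph{solution} of \eqref{eq:main} on $[0,T]$ is $\Psi_p=Z_p+U_p$, where
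\begin{equation}\label{eq:U}
U_p=-G_pF(U_p,\xi_p),\qquad U_p\in X_T:=C_TH^{1-s}.
\end{equation}
This is the notion used in the proof of \cite[Theorem 3]{FHI}, whose exponent $\sigma$ is our $1-s$.

\begin{thm}\label{thm}
Let $p_j\to p_\infty$ be any convergent sequence in $\cP$. There is a measurable set $\mathcal A\subset\cH^{-\delta}$ with $\mu(\mathcal A)=1$ such that, for each $(\psi,\phi)\in\mathcal A$, the following holds $\prob$-almost surely. For every $j\in\N\cup\{\infty\}$, equation \eqref{eq:main} has a unique solution $\Psi_{p_j}$, this solution is global, and
\[
\lim_{j\to\infty}\|\Psi_{p_j}-\Psi_{p_\infty}\|_{C_TH^{-\delta}}=0\qquad\text{for all }T>0.
\]
\end{thm}

The choice $p_j=(1/j,\alpha)$ gives the non relativistic limit \cite[Theorem 3]{FHI}. Both its local and its global assertion are covered, since all maximal existence times are almost surely infinite on $\mathcal A$. The choice $p_j=(1,\alpha_1+i/j)$ gives the ultra relativistic limit \cite[Corollary 2.2]{FHI}. We need neither $\im\alpha\ne0$ nor any rate of convergence of $p_j$.

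\begin{rem}
The uniform energy estimate and the invariance of the Gibbs measure \cite[Theorem 1 and Proposition 1]{FHI} are recovered along the way. The Strichartz estimates \cite[Theorem 2]{FHI} are a separate result. They are not used for the limits, there or here, and we do not reprove them.
\end{rem}

Section \ref{sec:lin} treats the linear equation and contains all the estimates on the dependence on $p$. Section \ref{sec:loc} is a fixed point argument, and Section \ref{sec:glob} shows that solutions are global. Theorem \ref{thm} is deduced in Section \ref{sec:lim}.

\section{Linear equation}\label{sec:lin}

In the next lemma, functions take values in a complex Hilbert space, and $\|\cdot\|_\infty$ is the supremum norm on $[0,T]$. The space will be $\C$ or $L^2(\prob_\mu)$.

\begin{lem}\label{lem:ode}
Let $\lambda\ge1$.
\begin{enumerate}
\item If $\eps^2u''+2\alpha u'+\lambda u=f\in L^2(0,T)$, then
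\[
\eps^2|u'(t)|^2+\lambda|u(t)|^2\le\eps^2|u'(0)|^2+\lambda|u(0)|^2+\frac1{4\re\alpha}\int_0^t|f|^2 .
\]
\item Let $p=(\eps_p,\alpha_p)$ and $q=(\eps_q,\alpha_q)$ lie in $K$, with $\eps_p\le\eps_q$. Let $u_p$ be continuous, of class $C^1$ if $\eps_p>0$, and satisfy
\begin{equation}\label{eq:int}
\eps_p^2u_p'(t)+2\alpha_pu_p(t)+\lambda\int_0^tu_p=h_p(t).
\end{equation}
Assume the same for $q$, and let $u_p(0)=u_q(0)$. Then
\[
\|u_p-u_q\|_\infty\lesssim\sqrt\lambda\,\Big(\|h_p-h_q\|_\infty+|p-q|\big(\|u_q\|_\infty+\|\eps_qu_q'\|_\infty\big)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The derivative of the left hand side is $2\re\langle f,u'\rangle-4\re\alpha\,|u'|^2$, which is at most $|f|^2/(4\re\alpha)$.

(2) Put $v=u_p-u_q$ and $y(t)=\int_0^tv$. Then $y(0)=y'(0)=0$ and
\[
\eps_p^2y''+2\alpha_py'+\lambda y=g:=h_p-h_q+(\eps_q^2-\eps_p^2)u_q'+2(\alpha_q-\alpha_p)u_q .
\]
Since $0\le\eps_q^2-\eps_p^2\le2\eps_q|p-q|$, it suffices to show $\|v\|_\infty\lesssim\sqrt\lambda\|g\|_\infty$. Part (1) gives $\lambda\|y\|_\infty\lesssim\sqrt\lambda\|g\|_\infty$. Now read the equation as $\eps_p^2v'+2\alpha_pv=g-\lambda y$ with $v(0)=0$. It yields
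\[
\|v\|_\infty\le(2\re\alpha_p)^{-1}\|g-\lambda y\|_\infty .
\]
Indeed, this is immediate if $\eps_p=0$. Otherwise $v$ is the convolution of $g-\lambda y$ with $\eps_p^{-2}e^{-2\alpha_pt/\eps_p^2}$, whose norm in $L^1(0,\infty)$ is $(2\re\alpha_p)^{-1}$.
\end{proof}

\begin{cor}\label{cor:G}
For $p\in K$ and $t\le T$,
\begin{equation}\label{eq:G}
\|(G_pf,\eps\partial_tG_pf)(t)\|_{\cH^{1-s}}\lesssim\|f\|_{L^2(0,t;H^{-s})}.
\end{equation}
The map $(p,f)\mapsto G_pf$ is continuous from $\cP\times L_T^2H^{-s}$ to $X_T$.
\end{cor}

\begin{proof}
Apply part (1) with $\lambda=\jb{k}^2$, multiply by $\jb{k}^{-2s}$ and sum over $k$ to get \eqref{eq:G}. If $f$ has finitely many modes, part (2) with $h_p=h_q=\int_0^t\hat f(k)$ shows that $p\mapsto G_pf\in X_T$ is Lipschitz on $K$. Such $f$ are dense and \eqref{eq:G} is uniform on $K$, so the continuity follows.
\end{proof}

The same summation with nonzero data, in any dimension and with any Sobolev exponent, proves \cite[Theorem 1]{FHI}.

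\subsection{Stationary solution}

One finite-dimensional lemma serves both the linear and the nonlinear equation. We regard $\Pi_NL^2$ as a Euclidean space with inner product $\re\langle\cdot,\cdot\rangle$, so that $\Pi_NW$ is a standard Brownian motion in it.

\begin{lem}\label{lem:langevin}
Let $S$ be a real polynomial on $\Pi_NL^2$ whose homogeneous part of highest degree is positive definite. For every $p\in\cP$, all solutions of
\[
\eps^2u''+2\alpha u'+\nabla S(u)=2\sqrt{\re\alpha}\,\partial_t\Pi_NW
\]
are almost surely global. If $\eps>0$, the measure $e^{-S(u)-|v|^2/2}du\,dv$ is invariant for $(u,v)=(u,\eps u')$. If $\eps=0$, the measure $e^{-S(u)}du$ is invariant.
\end{lem}

\begin{proof}
The equation has the form $dx=-Q\nabla\cE(x)dt+\Sigma\,d\Pi_NW$, where
\begin{align*}
&x=(u,v),\quad \cE=S+\tfrac12|v|^2,\quad
Q=\begin{pmatrix}0&-1/\eps\\1/\eps&2\alpha/\eps^2\end{pmatrix},\quad
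\Sigma=\begin{pmatrix}0\\2\sqrt{\re\alpha}/\eps\end{pmatrix}
&&(\eps>0),\\
&x=u,\quad \cE=S,\quad Q=1/(2\alpha),\quad \Sigma=\sqrt{\re\alpha}/\alpha&&(\eps=0).
\end{align*}
The transpose of multiplication by $\alpha$ is multiplication by $\bar\alpha$, so $\Sigma\Sigma^\top=Q+Q^\top$ in both cases. The generator is therefore
\[
\mathcal Lf=-Q\nabla\cE\cdot\nabla f+\operatorname{tr}(Q\nabla^2f)=e^{\cE}\operatorname{div}\big(e^{-\cE}Q^\top\nabla f\big).
\]
The first expression gives $\mathcal L\cE\le\operatorname{tr}(Q\nabla^2\cE)\le C(1+|\cE|)$. The second gives $\int\mathcal Lf\,e^{-\cE}dx=0$ for $f\in C_c^\infty$. Both claims now follow from (T3) in Appendix \ref{app}.
\end{proof}

Take $S(u)=\frac12\|u\|_{H^1}^2$ and let $N$ be arbitrary. We find that $Z_p$ is stationary under $\prob_\mu$, and that
\begin{equation}\label{eq:law}
Z_p(t)\ \text{has law }\mu_0\qquad\text{for all }t\ge0\text{ and }p\in\cP .
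\end{equation}
If $\eps>0$, then $\eps\partial_tZ_p(t)$ has law $\mu_1$.

\begin{lem}\label{lem:mode}
Let $k\in\Z^2$ and $z_p(t)=\langle Z_p(t),e_k\rangle$. For $p,q\in K$ and $t,t'\in[0,T]$,
\[
\|z_p(t)-z_q(t')\|_{L^2(\prob_\mu)}\lesssim\jb{k}\,\big(|p-q|+|t-t'|\big)^{1/4}.
\]
\end{lem}

\begin{proof}
As a function with values in $L^2(\prob_\mu)$, $z_p$ satisfies \eqref{eq:int} with $\lambda=\jb{k}^2$ and
\[
h_p(t)=2\sqrt{\re\alpha}\,w_k(t)+\eps\hat\phi(k)+2\alpha\hat\psi(k).
\]
We have $\|h_p-h_q\|_\infty\lesssim|p-q|$, and stationarity bounds $\|z_q\|_\infty$ and $\|\eps_qz_q'\|_\infty$ by $\sqrt2$. Thus Lemma \ref{lem:ode} (2) gives $\|z_p-z_q\|_\infty\lesssim\jb{k}|p-q|$.

For the time increment, let $c(t)=\E_\mu\big[(z_p(t)-z_p(0))\overline{z_p(0)}\big]$. The variable $z_p(0)=\hat\psi(k)$ has variance $2/\lambda$ and is independent of $w_k$ and $\hat\phi(k)$. Hence $\eps^2c''+2\alpha c'+\lambda c=-2$ with zero data, and Lemma \ref{lem:ode} (1) gives $|c(t)|\lesssim t^{1/2}$. By stationarity,
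\[
\E_\mu|z_p(t)-z_p(t')|^2=-2\re c(|t-t'|)\lesssim|t-t'|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Wick polynomials of the stationary solution}\label{sec:wick}

The next lemma is the usual construction of Wick powers (compare \cite{DPD,GKO}). It concerns only the measure $\mu_0$.

\begin{lem}\label{lem:wick}
Let $\theta=s/(2m)$. For $M\ge N\ge1$ and $r\ge4$,
\[
\|\Xi^M-\Xi^N\|_{L^r(\mu_0;B)}\lesssim r^{m/2}N^{-\theta}.
\]
Consequently $\Xi^N$ converges in every $L^r(\mu_0;B)$, $r<\infty$, to a Borel map $\Xi:H^{-\delta}\to B$, and $\Xi-\Xi^N$ obeys the same bound.
\end{lem}

\begin{proof}
Fix $\ell$ with $d=\ell_1+\ell_2\ge1$, and let $D=\Xi_\ell^M-\Xi_\ell^N$. The covariance of $\Pi_N\psi$ is the real function $\gamma_N(x)=(2\pi)^{-2}\sum_{|k|\le N}2\jb{k}^{-2}e^{ik\cdot x}$. By \eqref{eq:cov}, the covariance of $D$ is $\ell_1!\ell_2!(\gamma_M^d-\gamma_N^d)$. Calling $k_1$ the largest frequency, we obtain
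\[
\E|\jb{\nabla}^{-s}D(x)|^2\lesssim\sum_{\substack{|k_1|>N\\|k_2|,\dots,|k_d|\le|k_1|}}\jb{k_1+\dots+k_d}^{-2s}\prod_{i=1}^d\jb{k_i}^{-2}.
\]
Insert the factor $(\jb{k_1}/N)^{2\theta}\prod_{i\ge2}(\jb{k_1}/\jb{k_i})^{2\theta}\ge1$. Since $2\theta d\le s$, the sum is at most
\[
N^{-2\theta}\Big(\sum_k\jb{k}^{-2-2\theta}\Big)^{d-1}\sup_{k'}\sum_{k_1}\jb{k_1+k'}^{-2s}\jb{k_1}^{s-2}\lesssim N^{-2\theta},
\]
because the last summand is bounded by $\jb{k_1+k'}^{-2-s}+\jb{k_1}^{-2-s}$. Hypercontractivity (T1) at each point $x$ and Minkowski's inequality finish the proof.
\end{proof}

By \eqref{eq:law}, $\Xi^N(Z_p(t))$ converges to $\Xi(Z_p(t))$ in $L^r(\prob_\mu;B)$, at a rate that does not depend on $(t,p)$.

\begin{prop}\label{prop:cont}
Under $\prob_\mu$, the $B$-valued random field $\Xi(Z_p(t))$ has a modification $\xi_p(t)$ which is continuous in $(t,p)\in[0,\infty)\times\cP$.
\end{prop}

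\begin{proof}
Let $p,q\in K$, $t,t'\in[0,T]$ and $\eta=|p-q|+|t-t'|>0$. The variables $Y=\Pi_NZ_p(t,x)$ and $Y'=\Pi_NZ_q(t',x)$ are jointly Gaussian and centered, with variance $C_N\lesssim\log2N$. Lemma \ref{lem:mode} and the triangle inequality give $\|Y-Y'\|_{L^2(\prob_\mu)}\lesssim N^3\eta^{1/4}$. Moreover,
\[
|H_\ell(Y;C_N)-H_\ell(Y';C_N)|\lesssim|Y-Y'|\big(1+|Y|+|Y'|+C_N^{1/2}\big)^m .
\]
By H\"older's inequality and $L^4\subset W^{-s,4}$, it follows for $r\ge4$ that
\[
\|\Xi^N(Z_p(t))-\Xi^N(Z_q(t'))\|_{L^r(\prob_\mu;B)}\lesssim_rN^4\eta^{1/4}.
\]
By \eqref{eq:law} and Lemma \ref{lem:wick}, removing the cut-off in either term costs $O_r(N^{-\theta})$. With $N=\lceil\eta^{-1/20}\rceil$ we get
\[
\|\Xi(Z_p(t))-\Xi(Z_q(t'))\|_{L^r(\prob_\mu;B)}\lesssim_rN^{-\theta}+N^4\eta^{1/4}\lesssim\eta^{\theta/20}.
\]
Choose $r>80/\theta$, apply Kolmogorov's criterion (T2) on $[0,T]\times K\subset\R^4$, and exhaust $[0,\infty)\times\cP$ by such boxes.
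\end{proof}

The component $\ell=(1,0)$ of $\Xi(\psi)$ is $\psi$, and each mode of $Z_p$ is continuous in time. So for each $p$, almost surely, the component $(1,0)$ of $\xi_p(t)$ equals $Z_p(t)$ for all $t$.

\section{Local existence and stability}\label{sec:loc}

This section is deterministic. For smooth functions, the Leibniz rule (T4) with $\frac34=\frac12+m\cdot\frac1{4m}$ gives
\[
\Big|\int U_1\cdots U_m\,\zeta\,g\,dx\Big|\le\|\zeta\|_{W^{-s,4}}\|U_1\cdots U_m\,g\|_{W^{s,4/3}}
\lesssim\|\zeta\|_{W^{-s,4}}\|g\|_{H^s}\prod_{i=1}^m\|U_i\|_{W^{s,4m}}.
\]
Since $s\le\frac1{4m}$, we have $H^{1-s}\subset W^{s,4m}$. Thus the product $U_1\cdots U_m\zeta$ extends to a bounded multilinear map $(H^{1-s})^m\times W^{-s,4}\to H^{-s}$. Some of the $U_i$ may equal $1$. Hence, for $U,U'$ in the ball of radius $R$ of $H^{1-s}$,
\begin{equation}\label{eq:F}
\begin{aligned}
\|F(U,\xi)\|_{H^{-s}}&\lesssim_R\|\xi\|_B,\\
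\|F(U,\xi)-F(U',\xi)\|_{H^{-s}}&\lesssim_R\|\xi\|_B\|U-U'\|_{H^{1-s}}.
\end{aligned}
\end{equation}

To handle \eqref{eq:U} and its Galerkin approximations together, we consider
\begin{equation}\label{eq:kappa}
U=-G_p\Pi_NF(U,\xi),\qquad\kappa=(p,N,\xi)\in\cP\times(\N\cup\{\infty\})\times L_T^4B,
\end{equation}
where $\N\cup\{\infty\}$ is the one-point compactification of $\N$.

\begin{prop}\label{prop:stab}
Let $T>0$ be arbitrary.
\begin{enumerate}
\item Equation \eqref{eq:kappa} has at most one solution $U_\kappa\in X_T$.
\item The set of $\kappa$ for which $U_\kappa$ exists is open, and $\kappa\mapsto U_\kappa\in X_T$ is continuous on it.
\item If $\kappa_j\to\kappa$, all $U_{\kappa_j}$ exist, and $\liminf_j\|U_{\kappa_j}\|_{X_T}<\infty$, then $U_\kappa$ exists.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi_R$ be the nearest point projection of $H^{1-s}$ onto its closed ball of radius $R$; it is $1$-Lipschitz. Put $\Gamma_\kappa U=-G_p\Pi_NF(\pi_RU,\xi)$. By \eqref{eq:G}, \eqref{eq:F} and the Cauchy-Schwarz inequality,
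\[
\|(\Gamma_\kappa U-\Gamma_\kappa U')(t)\|_{H^{1-s}}^4\le\Lambda\int_0^t\|U-U'\|_{H^{1-s}}^4
\]
for any $\Lambda>C_R\|\xi\|_{L_T^4B}^4$. One $\Lambda$ works for all $\kappa$ near a given point. For these $\kappa$, the map $\Gamma_\kappa$ is a $\frac12$-contraction of $X_T$ in Bielecki's norm $\|U\|_*=\sup_te^{-4\Lambda t}\|U(t)\|_{H^{1-s}}$ (see \cite{Bi}). Its unique fixed point $U_\kappa^R$ satisfies
\[
\|U_{\kappa'}^R-U_\kappa^R\|_*\le2\|\Gamma_{\kappa'}U_\kappa^R-\Gamma_\kappa U_\kappa^R\|_* .
\]
The right hand side tends to $0$ as $\kappa'\to\kappa$. This follows from Corollary \ref{cor:G}, because $F$ is linear and bounded in $\xi$, and $\Pi_N\to\mathrm{Id}$ strongly in $L_T^2H^{-s}$. So $U^R_\kappa$ is continuous in $\kappa$.

A function with $\|U\|_{X_T}\le R$ solves \eqref{eq:kappa} if and only if it equals $U_\kappa^R$. Taking $R$ large gives (1). For (2), take $R>\|U_\kappa\|_{X_T}$; then $\|U_{\kappa'}^R\|_{X_T}<R$ for $\kappa'$ near $\kappa$. For (3), pass to a subsequence bounded by some $R$. Then $U_{\kappa_j}=U_{\kappa_j}^R\to U_\kappa^R$, so $\|U_\kappa^R\|_{X_T}\le R$.
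\end{proof}

Local existence is included, since $U_\kappa^R$ starts from $0$ and solves \eqref{eq:kappa} until its norm reaches $R$.

\section{Global existence for almost all data}\label{sec:glob}

Let $V_N(\psi)=\frac1m\int H_{n+1,n+1}(\Pi_N\psi;C_N)dx$. By Lemma \ref{lem:wick}, $V_N$ has a limit $V$ in $L^4(\mu_0)$. We recall Nelson's bound \cite{N} with its proof.

\begin{lem}\label{lem:nelson}
$\sup_M\int e^{-2V_M}d\mu_0<\infty$.
\end{lem}

\begin{proof}
The polynomial $H_{n+1,n+1}(\cdot\,;1)$ is bounded below. By homogeneity, $V_M\ge-b_N$ for $M\le N$, where $b_N=C(\log2N)^{m/2}$. For $M>N$ and $N$ large, Markov's inequality and Lemma \ref{lem:wick} with $r=N^{\theta/m}$ give
\[
\mu_0(V_M<-b_N-1)\le\mu_0(|V_M-V_N|>1)\le(Cr^{m/2}N^{-\theta})^r\le\exp(-N^{\theta/m}).
\]
This tail bound thus holds for every $M$, and $\sum_N\exp(2b_{N+1}-N^{\theta/m})<\infty$.
\end{proof}

\begin{prop}\label{prop:glob}
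For each $p\in\cP$ and $T>0$, equation \eqref{eq:U} has a solution in $X_T$, $\prob_\mu$-almost surely.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:langevin} with $S(u)=\frac12\|u\|_{H^1}^2+V_N(u)$. The leading part of $S$ is $\frac1m\int|u|^m$, and \eqref{eq:der} gives $\nabla S(u)=(1-\Delta)u+\Pi_NH_{n+1,n}(u;C_N)$. Let $\Psi^N$ be the global solution with data $(\Pi_N\psi,\Pi_N\phi)$. Then $U^N=\Psi^N-\Pi_NZ_p$ satisfies
\[
U^N=-G_p\Pi_NH_{n+1,n}(\Psi^N;C_N).
\]
By \eqref{eq:FH}, this says that $U^N=U_{\kappa_N}$ with $\kappa_N=(p,N,\Xi^N(Z_p))$.

Under the finite measure $e^{-V_N(\psi)}\prob_\mu$, the process $\Psi^N$ starts from a multiple of its invariant measure, so $\Psi^N(t)$ is distributed as $\Pi_N\psi$. Hence, by \eqref{eq:G},
\[
\E_\mu\big[e^{-V_N(\psi)}\|U^N\|_{X_T}^2\big]\lesssim T\int\|\Xi^N\|_B^2\,e^{-V_N}d\mu_0
\le T\,\|\Xi^N\|_{L^4(\mu_0;B)}^2\|e^{-V_N}\|_{L^2(\mu_0)}.
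\]
The right hand side is bounded in $N$, by Lemmas \ref{lem:wick} and \ref{lem:nelson}. Next, \eqref{eq:law} gives
\[
\E_\mu\|\Xi^N(Z_p)-\xi_p\|_{L_T^4B}^4=T\,\|\Xi^N-\Xi\|_{L^4(\mu_0;B)}^4\longrightarrow0 .
\]
Along a deterministic subsequence we therefore have, almost surely, $\kappa_N\to(p,\infty,\xi_p)$ and $e^{-V_N}\to e^{-V}>0$. By Fatou's lemma, $\liminf\|U^N\|_{X_T}<\infty$ almost surely along this subsequence. Proposition \ref{prop:stab} (3) concludes the proof.
\end{proof}

\begin{rem}
The Gibbs measure $\rho\propto e^{-V}\mu$ has the same null sets as $\mu$. Its invariance is not needed for Theorem \ref{thm}, but it follows at once. Along the subsequence above, Proposition \ref{prop:stab} (2), \eqref{eq:F} and \eqref{eq:G} give $(\Psi^N,\eps\partial_t\Psi^N)(t)\to(\Psi_p,\eps\partial_t\Psi_p)(t)$ in $\cH^{-\delta}$ almost surely. Lemma \ref{lem:nelson} gives $e^{-V_N}\to e^{-V}$ in $L^1(\mu_0)$. So the invariance in Lemma \ref{lem:langevin} passes to the limit (for $\eps=0$, that of the first marginal).
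\end{rem}

\section{Non relativistic and ultra relativistic limits}\label{sec:lim}

\begin{proof}[{\bfseries Proof of Theorem \ref{thm}}]
By Propositions \ref{prop:cont} and \ref{prop:glob}, there is an event of full $\prob_\mu$-measure on which the following hold. The field $\xi_p(t)$ is continuous in $(t,p)$. For every $j\in\N\cup\{\infty\}$, the component $(1,0)$ of $\xi_{p_j}$ is $Z_{p_j}$, and $U_{p_j}$ exists on $[0,T]$ for all $T\in\N$. By Proposition \ref{prop:stab} (1), these solutions are unique on every interval, so they define global solutions.

On this event, $\xi_{p_j}\to\xi_{p_\infty}$ in $C_TB$ for every $T$, by uniform continuity on compact sets. In particular $Z_{p_j}\to Z_{p_\infty}$ in $C_TW^{-s,4}$. Proposition \ref{prop:stab} (2), applied to $\kappa_j=(p_j,\infty,\xi_{p_j})$, gives $U_{p_j}\to U_{p_\infty}$ in $C_TH^{1-s}$. Both spaces embed into $C_TH^{-\delta}$, so $\Psi_{p_j}\to\Psi_{p_\infty}$ there.

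Let $\mathcal A$ be the set of $(\psi,\phi)$ at which the section of this event has $\prob$-measure one. By Fubini's theorem, $\mathcal A$ is measurable and $\mu(\mathcal A)=1$.
\end{proof}

\appendix

\section{Complex Wick products and classical tools}\label{app}

The complex Hermite polynomials \cite{Ito} are defined by
\[
\exp(\bar\tau z+\tau\bar z-\sigma|\tau|^2)=\sum_{\ell_1,\ell_2\ge0}\frac{\bar\tau^{\ell_1}\tau^{\ell_2}}{\ell_1!\,\ell_2!}H_\ell(z;\sigma),\qquad\tau\in\C .
\]
Thus $H_\ell$ is homogeneous of degree $\ell_1+\ell_2$ in $(z,\bar z,\sqrt\sigma)$, its leading term is $z^{\ell_1}\bar z^{\ell_2}$, and it is real when $\ell_1=\ell_2$. Comparing coefficients in the generating function gives
\begin{align}
H_\ell(w+z;\sigma)&=\sum_{\ell'\le\ell}\binom{\ell_1}{\ell_1'}\binom{\ell_2}{\ell_2'}w^{\ell_1-\ell_1'}\bar w^{\ell_2-\ell_2'}H_{\ell'}(z;\sigma),\label{eq:binom}\\
\partial_{\bar z}H_\ell&=\ell_2H_{\ell_1,\ell_2-1}.\label{eq:der}
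\end{align}
The Euclidean gradient of a real function on $\C$ is $2\partial_{\bar z}$. If $X,Y$ are centered and jointly Gaussian, with $\E X^2=\E Y^2=\E XY=0$, then taking the expectation of a product of two generating functions gives
\begin{equation}\label{eq:cov}
\E\Big[H_\ell(X;\E|X|^2)\,\overline{H_\ell(Y;\E|Y|^2)}\Big]=\ell_1!\,\ell_2!\,(\E X\overline Y)^{\ell_1}(\E\overline XY)^{\ell_2}.
\end{equation}

Besides the Sobolev embedding, we have used the following general facts.
\begin{itemize}
\item[(T1)] \emph{Hypercontractivity} \cite[Theorem I.22]{Si}. If $P$ is a polynomial of degree at most $m$ in jointly Gaussian variables, then $\|P\|_{L^r}\le C_mr^{m/2}\|P\|_{L^2}$ for $r\ge2$.
\item[(T2)] \emph{Kolmogorov's criterion} \cite[Chapter I, Theorem 2.1]{RY}. Let $X$ be a random field on a box in $\R^D$ with values in a separable Banach space. If $\E\|X_a-X_b\|^r\le C|a-b|^{D+\beta}$ for some $r\ge1$ and $\beta>0$, then $X$ has a continuous modification.
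\item[(T3)] \emph{Finite-dimensional diffusions.} Consider a stochastic differential equation in $\R^D$ with smooth coefficients and generator $\mathcal L$. Suppose that $\mathcal L\cE\le C(1+|\cE|)$ for a smooth function $\cE$ tending to $+\infty$ at infinity. Then solutions do not explode \cite[Theorem 3.5]{Kh}. In that case, a finite measure $\nu$ with $\int\mathcal Lf\,d\nu=0$ for all $f\in C_c^\infty$ is invariant (Echeverr\'{\i}a's theorem, \cite[Chapter 4, Theorem 9.17]{EK}).
\item[(T4)] \emph{Fractional Leibniz rule} (see \cite[Lemma 3.4]{GKO}). Let $0\le s\le1$ and $1<r,r_1,r_2<\infty$ with $\frac1r=\frac1{r_1}+\frac1{r_2}$. Then $\|fg\|_{W^{s,r}}\lesssim\|f\|_{W^{s,r_1}}\|g\|_{W^{s,r_2}}$ on $\T^2$.
\end{itemize}

\end{document}
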